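\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\AffPow}{AffPow}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{A Short Proof of the Reconstruction Theorem\\ for Sums of Affine Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Marco, Koiran and Pecatte proved that an expression
$$f(x)=\sum_{i=1}^s \alpha_i(x-a_i)^{e_i}$$
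with distinct nodes $a_i$ is as short as possible, and can be recovered from the
coefficients of $f$ in polynomial time, provided that its $i$-th smallest exponent is
at least $4(i+1)^3/3$ for every $i$. We give a short, self-contained proof of this
theorem. The original algorithm must locate a gap in a list of candidate exponents.
We show that no gap is needed: it is enough to match the upper half of the
coefficients of $f$, by any solution of a linear system.

The simpler argument also proves more. It only requires the $i$-th exponent to be at
least $6i^2$, which over $\CC$ is the right order of growth. Under the original
hypothesis it shows that an integer decomposition has bit size polynomial in that of
$f$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

Throughout this paper $\FF$ is a field of characteristic zero. An \emph{affine power}
is a polynomial $(x-a)^e$, with \emph{node} $a\in\FF$ and \emph{exponent} $e\in\NN$.

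\begin{model}\label{model}
A polynomial $f\in\FF[x]$ is represented as
\begin{equation}\label{expr}
f=\sum_{i=1}^s\alpha_i(x-a_i)^{e_i},\qquad e_1\le\dots\le e_s,
\end{equation}
with coefficients $\alpha_i\in\FF\setminus\{0\}$. The least possible number of terms
is written $\AffPow_\FF(f)$, and an expression attaining it is called optimal.
\end{model}

The reconstruction problem asks for an optimal expression of $f$, given the list of
its $\deg(f)+1$ coefficients. Two special cases have a long history. If all exponents
must equal $\deg(f)$ we obtain Waring decomposition, for which an algorithm goes back
to Sylvester (see~\cite{IaKa}). If all nodes must coincide we obtain the sparsest shift
problem~\cite{BoTi,GKL}. Lower bounds for Model~\ref{model} were proved
in~\cite{KKPS,GK}, and its algorithmic study was started by Garc\'ia-Marco, Koiran and
Pecatte~\cite{GKP}, whose main result is the following.

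\begin{theorem}[{\cite[Theorems 1.4 and 4.5]{GKP}}]\label{old}
Suppose that the nodes in~(\ref{expr}) are distinct, and that the numbers
$n_j=\#\{i : e_i\le j\}$ satisfy $n_j\le(3j/4)^{1/3}-1$ for every $j\ge2$. Then
$\AffPow_\FF(f)=s$, and the triplets $(\alpha_i,a_i,e_i)$ can be computed from $f$ in
polynomial time.
\end{theorem}

The proof in~\cite{GKP} is the only one we know of. Recently Shpilka and
Tal~\cite{ST} and Kaplan, Shpilka and Tal~\cite{KST} used related differential
equations to reconstruct sums of high powers of nonlinear polynomials. In their setting
all terms have the same exponent, whereas the difficulty in Theorem~\ref{old} comes
from terms whose exponents are small compared to $s$.

\subsection{Our results}

Let us call the expression~(\ref{expr}) \emph{admissible} if its nodes are distinct and
$e_i\ge6i^2$ for every $i$. We prove the following statement (the algorithm is
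described in Theorem~\ref{algo}).

\begin{theorem}\label{main}
An admissible expression of $f$ is the unique optimal expression of $f$, and it can be
computed from $f$ in polynomial time.
\end{theorem}

This contains Theorem~\ref{old}. Indeed, the hypothesis of that theorem gives $n_2=0$,
so it may be applied with $j=e_i$. Since $n_{e_i}\ge i$, we get
\begin{equation}\label{cubic}
e_i\ \ge\ \tfrac43(i+1)^3\ \ge\ 9i^2,
\end{equation}
the second step being the inequality of arithmetic and geometric means for
$i/2,i/2,1$.

Over $\CC$ the constant $6$ cannot be replaced by a constant smaller than $1$
(Remark~\ref{sharp}). As a by-product of the proof we also give a positive answer to
Question~1.6 of~\cite{GKP} on the bit size of the decomposition
(Proposition~\ref{bits}). Neither of these facts is used in the proof of
Theorem~\ref{main}.

\subsection{Main tools}

We keep the starting point of~\cite{GKP}. The input $f$ satisfies a linear differential
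equation of order less than $2s$, and every term of $f$ with a large exponent
satisfies the same equation. One can therefore list a set $B$ of affine powers which
contains all these terms. It remains to find the coefficients of some of them, in order
to subtract them and start again. The obstacle is that $B$ may miss the terms of small
exponent, so that $f$ need not lie in its span.

In~\cite{GKP} this is overcome by differentiating $f$ a carefully chosen number of
times. The candidates are counted and sorted, and a pigeonhole argument finds an index
$r$ such that the $r$-th and $(r+1)$-th exponents differ by more than $r^2/2$. One must
then check that this gap is suitably placed with respect to $\deg(f)$, and that the
candidates above it remain linearly independent after differentiation. The cubic
hypothesis is there to pay for the sum of the quantities $r^2/2$.

Our observation is that linear independence can be dispensed with. Let $d=\deg(f)$, and
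take \emph{any} combination of elements of $B$ which agrees with $f$ in all degrees
$\ge d/2$. There may be several, and some of their coefficients may be wrong. But $B$
spans a space of dimension less than $2s$, and we show that for this reason an error
can only affect exponents below $\lceil d/2\rceil+2s^2\le d$. The terms of exponent
at least $d$ are thus always correct.

The only estimate that we need is Lemma~\ref{key}, a comparison between the degree of
a Wronskian and the multiplicities of its roots. This technique is
classical~\cite{VvdP,Voloch,BM}; the lemma does the work of Lemma~2.3 and
Propositions~2.4 and~3.11 of~\cite{GKP} at once. Everything borrowed from~\cite{GKP}
is proved again below.

\subsection{Model of computation}

We work in the same model as~\cite[Section 1.3]{GKP}. An algorithm performs arithmetic
operations and equality tests in $\FF$, and it may ask for the roots in $\FF$ of a
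polynomial. As in~\cite{GKP}, this polynomial will have degree at most $2s-1$.
Polynomial time means $\deg(f)^{O(1)}$ such steps. The bit model appears only in
Proposition~\ref{bits}.

\subsection{Future work}

It would be interesting to allow repeated nodes in Theorem~\ref{main}. The
distinctness of the nodes, as opposed to that of the affine powers, is used only for
part~(a) of Proposition~\ref{round}. We also do not know whether
Proposition~\ref{bits} holds for all admissible expressions.

\section{Preliminaries}

This section collects elementary facts about Wronskians and differential equations. We
use the convention $\deg(0)=-\infty$.

\subsection{The Wronskian}

The Wronskian $\Wr(g_1,\dots,g_q)$ of $g_1,\dots,g_q\in\FF[x]$ is the determinant of
the matrix $(g_i^{(j)})$, with rows $0\le j<q$ and columns $1\le i\le q$. We use one
classical result: \emph{in characteristic zero, the Wronskian is the zero polynomial
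if and only if $g_1,\dots,g_q$ are linearly dependent over $\FF$} (see
e.g.~\cite{BoDu}). Three further properties can be read off the determinant.
\begin{enumerate}[\quad(W1)]
\item Two bases of the same space of polynomials have the same Wronskian, up to a
nonzero constant factor.
\item The degree of the Wronskian is at most $\sum_i\deg(g_i)-\binom q2$.
\item If $(x-a)^e$ divides $g_i$, then $(x-a)^{\max(e-q+1,0)}$ divides the whole
$i$-th column.
\end{enumerate}

\subsection{Shifted Differential Equations}

We only need the equations of~\cite{GKP} which have shift zero, so we leave the shift
out of the notation.

\begin{definition}
A \emph{Shifted Differential Equation} (SDE) of order $k$ is an equation $Lg=0$, where
\[
Lg=\sum_{j=0}^kP_j\,g^{(j)},\qquad P_j\in\FF[x],\quad\deg(P_j)\le j,\quad P_k\ne0.
\]
\end{definition}

For $g=(x-a)^e$, each summand $P_j\,g^{(j)}$ has degree at most $e$ and is divisible by
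$(x-a)^{\max(e-k,0)}$. Hence, whether or not $P_k$ is zero,
\begin{equation}\label{image}
L\big((x-a)^e\big)=R\cdot(x-a)^{\max(e-k,0)}\quad\text{with }\deg(R)\le k.
\end{equation}

The next lemma gathers facts from Proposition~2.6, Lemma~2.8 and Proposition~5.1
of~\cite{GKP}.

\begin{lemma}\label{sde}\leavevmode
\begin{enumerate}[\quad(a)]
\item A linear combination of $s\ge1$ affine powers satisfies an SDE of order at most
$2s-1$.
\item The polynomial solutions of an SDE of order $k$ form a space of dimension at
most~$k$.
\item If $(x-a)^e$ satisfies an SDE of order $k\le e$, then $P_k(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomials $P_0,\dots,P_{2s-1}$ have $s(2s+1)$ coefficients in total.
By~(\ref{image}), asking that $L$ vanish on one affine power imposes at most $2s$
homogeneous linear conditions on them. Since $2s^2<s(2s+1)$, some nonzero $L$ vanishes
on all $s$ powers.

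(b) The equation is a nontrivial relation between the rows of the Wronskian matrix of
any $k+1$ solutions. Their Wronskian is therefore zero.

(c) The coefficient of $(x-a)^{e-k}$ in the expansion of $L((x-a)^e)$ at $a$ is
$\frac{e!}{(e-k)!}P_k(a)$.
\end{proof}

\section{Structural results}

We show here that large exponents cannot occur in a linear relation of small rank.
Optimality and uniqueness of admissible expressions then follow in a few lines.

\begin{lemma}\label{key}
Let $g_i=R_i\cdot(x-a_i)^{e_i}$, for $1\le i\le m$, be polynomials with
$\deg(R_i)\le\delta$ which span a space of dimension at most $p$. Assume that for each
$a\in\FF$, the $g_i$ with $a_i=a$ are linearly independent. If $g_1+\dots+g_m=0$, then
\[
e_i<p\delta+\binom{p+1}2\qquad\text{for every }i.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $e_1$. The polynomial $g_1$ is nonzero and lies in the
span of the others. Choose a minimal subfamily of the others whose span contains $g_1$,
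say $g_2,\dots,g_{q+1}$. By minimality this subfamily is independent, so $1\le q\le p$,
and $g_1$ has a nonzero coefficient on each of its members. Consequently any $q$ of the
polynomials $g_1,\dots,g_{q+1}$ form a basis of one and the same space. By~(W1), all
these bases have the same Wronskian $W\ne0$, up to constant factors.

Fix $a\in\FF$. As $g_1,\dots,g_{q+1}$ are dependent, they do not all have $a_i=a$, so
one of our bases contains all those that do. Applying~(W3) to this basis, we see that
$a$ has multiplicity at least $\sum_{i\le q+1,\ a_i=a}(e_i-q+1)$ in $W$. We sum over
$a$, and compare with~(W2) for the basis $g_2,\dots,g_{q+1}$:
\[
\sum_{i=1}^{q+1}(e_i-q+1)\ \le\ \deg(W)\ \le\ \sum_{i=2}^{q+1}(e_i+\delta)-\binom q2.
\]
This gives $e_1\le q\delta+q^2-1-\binom q2=q\delta+\binom{q+1}2-1$.
\end{proof}

\begin{corollary}\label{cancel}
Let $h$ be a linear combination, with nonzero coefficients, of distinct affine powers
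which span a space of dimension at most $p$. If $\deg(h)<T$ for some $T\in\NN$, then
all the exponents are less than $T+\binom{p+1}2$.
\end{corollary}

\begin{proof}
Differentiate $T$ times. The terms of exponent less than $T$ disappear, and each
remaining term becomes a nonzero multiple of $(x-a)^{e-T}$. These polynomials sum to
zero and span a space of dimension at most $p$. Those with a common node have distinct
degrees, hence are independent. Now apply Lemma~\ref{key} with $\delta=0$.
\end{proof}

From now on we write $u_i=(x-a_i)^{e_i}$ for the affine powers in~(\ref{expr}). Note
that removing the last terms of an admissible expression leaves it admissible.

\begin{corollary}\label{unique}
If~(\ref{expr}) is admissible, it is the unique optimal expression of $f$. If moreover
$s\ge1$, the degree $d$ of $f$ satisfies
\begin{equation}\label{degree}
5s^2\ \le\ d\ \le\ e_s\ \le\ 6d/5.
\end{equation}
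\end{corollary}

\begin{proof}
Consider a second expression of $f$ with at most $s$ terms, in which like terms have
been collected. We show by induction on $s$ that it coincides with~(\ref{expr}); this
is clear for $s=0$. If it did not contain the term $\alpha_su_s$, the difference of the
two expressions would be a vanishing combination of at most $2s$ affine powers, with a
nonzero coefficient on $u_s$. Corollary~\ref{cancel} with $T=0$ would then give
$e_s<s(2s+1)<6s^2$, a contradiction. So we may cancel $\alpha_su_s$ on both sides and
apply the induction hypothesis.

In particular $f\ne0$ when $s\ge1$. Clearly $d\le e_s$, and Corollary~\ref{cancel} with
$T=d+1$ gives $e_s\le d+\binom{s+1}2\le d+s^2$. As $s^2\le e_s/6$, we obtain
$d\ge5e_s/6\ge5s^2$.
\end{proof}

\begin{remark}\label{sharp}
Let $s\ge2$, let $\xi\in\CC$ be a primitive $s$-th root of unity and put $e=s^2-s-1$.
The binomial theorem gives the following special case of~\cite[Remark 3.10]{GKP}:
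\[
\sum_{i=1}^s(x+\xi^i)^e=s\sum_{j=0}^{s-2}\binom e{js}x^{e-js}.
\]
The left-hand side has distinct nodes but is not optimal. Taking $s$ large shows that
for no $c<1$ does the condition $e_i\ge ci^2$ guarantee optimality over $\CC$.
\end{remark}

\section{The algorithm for distinct nodes}

The following proposition says that the highest terms of $f$ can be read off any
solution of a linear system. Part~(a) is essentially Proposition~4.1 of~\cite{GKP}.
Part~(b) is the new step, which replaces the search for a gap.

\begin{proposition}\label{round}
Let~(\ref{expr}) be admissible, with $s\ge1$ and $d=\deg(f)$. Suppose that $f$
satisfies an SDE $Lg=0$ of order $k\le2s-1$. For an integer $T\ge5s^2/2$, let
\begin{equation}\label{candidates}
B=\big\{(x-b)^e\ :\ P_k(b)=0,\ \ T\le e\le2d,\ \ L\big((x-b)^e\big)=0\big\}.
\end{equation}
\begin{enumerate}[\quad(a)]
\item The set $B$ contains every $u_i$ with $e_i\ge T$.
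\item There exist scalars $(\beta_v)_{v\in B}$ such that
\begin{equation}\label{system}
\deg\Big(f-\sum_{v\in B}\beta_v\,v\Big)<T.
\end{equation}
For every such choice, the nonzero terms $\beta_vv$ of exponent at least $T+2s^2$ are
exactly the terms $\alpha_iu_i$ with $e_i\ge T+2s^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the nonzero terms of the relation $\sum_i\alpha_iLu_i=Lf=0$. They have the
form~(\ref{image}) with distinct nodes, and they span a space of dimension at most
$s-1$. By Lemma~\ref{key} with $\delta=k$, each of them satisfies
$e_i-k<(s-1)k+\binom s2$, that is,
\[
e_i<sk+\binom s2<\frac{5s^2}2\le T.
\]
So $e_i\ge T$ implies $Lu_i=0$. In that case $P_k(a_i)=0$ by Lemma~\ref{sde}(c), since
$T\ge k$, and $e_i\le2d$ by~(\ref{degree}). Hence $u_i\in B$.

(b) For $v\in B$, put $\gamma_v=\alpha_i$ if $v$ is one of the $u_i$, and $\gamma_v=0$
otherwise. By~(a), the family $(\gamma_v)$ satisfies~(\ref{system}). If $(\beta_v)$
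does too, then $\sum_v(\beta_v-\gamma_v)v$ has degree less than $T$. By
Lemma~\ref{sde}(b), the set $B$ spans a space of dimension at most $2s-1$.
Corollary~\ref{cancel} now shows that $\beta_v\ne\gamma_v$ is only possible when the
exponent of $v$ is less than $T+\binom{2s}2<T+2s^2$.
\end{proof}

Together with Corollary~\ref{unique}, the next result completes the proof of
Theorem~\ref{main}, and hence of Theorem~\ref{old}.

\begin{theorem}[Distinct nodes]\label{algo}
If $f$ has an admissible expression, the following algorithm {\tt Build}$(f)$ outputs
its terms in polynomial time. If $f=0$ it stops. Otherwise it sets $d=\deg(f)$ and
$T=\lceil d/2\rceil$, and proceeds as follows.
\begin{enumerate}[\; \bf Step 1.]
\item Compute an SDE $Lg=0$ of least order $k$ satisfied by $f$.
\item Compute the set $B$ defined in~(\ref{candidates}).
\item Compute any solution $(\beta_v)_{v\in B}$ of~(\ref{system}).
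\item Output the nonzero terms $\beta_vv$ of exponent at least $d$, subtract them from
$f$, and run {\tt Build} on the difference.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s\ge1$ be the number of terms. We have $k\le2s-1$ by Lemma~\ref{sde}(a). The
inequality $d\ge5s^2$ of~(\ref{degree}) gives
\[
T\ge5s^2/2\qquad\text{and}\qquad T+2s^2\le\lceil d/2\rceil+\lfloor d/2\rfloor=d.
\]
By Proposition~\ref{round}, Step~3 succeeds and Step~4 outputs exactly the terms
$\alpha_iu_i$ with $e_i\ge d$. There is at least one, since $e_s\ge d$. The difference
$\sum_{e_i<d}\alpha_iu_i$ is an admissible expression with fewer terms, so correctness
follows by induction on $s$.

There are at most $s\le d$ rounds, each on a polynomial of degree at most $d$. Step~1
looks for a nonzero solution of the linear system $Lf=0$ in the coefficients of
$P_0,\dots,P_k$, for $k=1,2,\dots$ in turn, and stops with $k\le2s-1\le d$. Step~2
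computes the at most $k$ roots of $P_k$ and tests at most $2dk$ affine powers. Step~3
is a linear system with at most $2d$ equations and $2dk$ unknowns, and Step~4 is a
subtraction. The running time is therefore polynomial in $d$.
\end{proof}

We end with the bit size of the decomposition. For $f=\sum_{j=0}^df_jx^j\in\ZZ[x]$, the
\emph{dense size} of $f$ is $\sum_j[1+\log_2(1+|f_j|)]$. The algorithm of~\cite{GKP} was
shown there to be polynomial in the size of its output, and Question~1.6 of that paper
asks whether the output is polynomially bounded in the size of the input. This follows
from Proposition~\ref{round} with a smaller value of~$T$.

\begin{proposition}\label{bits}
Let~(\ref{expr}) satisfy the hypotheses of Theorem~\ref{old}, with all $\alpha_i$ and
$a_i$ in $\ZZ$. Then the bit sizes of the $\alpha_i$ and $a_i$ are polynomial in the
dense size of $f$. Moreover, over $\QQ$ the algorithm {\tt Build}$(f)$ runs in
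polynomial time in the bit model.
\end{proposition}

\begin{proof}
Assume $s\ge1$, so that $d=\deg(f)\ge5$, and let $H\ge1$ bound the number of bits of
each coefficient of $f$. Call a rational number \emph{short} if its numerator and
denominator have at most $d^{O(1)}H$ bits, the implied constant being absolute. By
Cramer's rule, a solvable linear system with $d^{O(1)}$ equations and unknowns and with
short entries has a short solution. The same goes for nonzero solutions of homogeneous
systems.

Perform Steps~1 to~3 over $\QQ$ with $T=3s^2$. We may choose $L$ with short integer
coefficients. The rational roots of $P_k$ are then short by the rational root test. So
are the coefficients of the elements of $B$, and~(\ref{system}) has a short solution.
By Proposition~\ref{round}(b), $\alpha_i$ and $a_i$ are short whenever $e_i\ge5s^2$.
Subtracting these terms from $f$, we find that $\sum_{e_i<5s^2}\alpha_iu_i$ has short
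integer coefficients. This sum satisfies the hypotheses of the proposition again, and
its degree is less than $5s^2$. Now $5s^2\le d$ by~(\ref{degree}), and $s^3\le d$
by~(\ref{cubic}) and~(\ref{degree}).

Repeating the argument until no term is left, we meet polynomials of degrees
$d=d_0>d_1>\dots>d_m$ with $d_{j+1}<5d_j^{2/3}$. All the $\alpha_i$ and $a_i$ have at
most $(d_0\cdots d_m)^cH$ bits, for an absolute constant $c$. As long as
$d_j\ge5^{12}$ we have $d_{j+1}\le d_j^{3/4}$, so the product of these $d_j$ is at most
$d^4$. The other $d_j$ are distinct integers below $5^{12}$, and their product is
bounded by an absolute constant. This yields the bound $O(d^{4c}H)$.

Finally, every call of {\tt Build} receives a partial sum of~(\ref{expr}). By the above
and the bound $e_i\le2d$, this partial sum has polynomial dense size. Apart from
polynomial arithmetic, a call only solves linear systems and finds rational roots, and
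both tasks take polynomial time in the bit model (see \cite[Chapter 3]{Schrijver}
and~\cite{LLL}).
\end{proof}

\end{document}
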